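# Fractal Basin Boundaries and a Chaotic Saddle in Coupled Phase Oscillators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that twisted states in a ring of $N$ nearest-neighbor coupled phase oscillators have fractal basin boundaries when the phase shift $\alpha$ is close to $\frac\pi2$. The evidence so far was numerical. For every $N\ge8$ divisible by four, there are invariant three-tori in which the boundary shared by two twisted states has Hausdorff dimension greater than two. This boundary carries a chaotic saddle, as conjectured by Yan, Ozawa, Kori and Sato, and it becomes dense in a fixed open set of the torus as $\alpha\to\frac\pi2$. In the full phase space, for every $N\ge5$ with $N\not\equiv2\pmod4$, the set of points not attracted to a stable twisted state becomes dense in a set of positive volume. Its box-counting dimension at finite resolution therefore tends to the ambient dimension.

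*1. Introduction.—* The basins of a multistable system determine how precisely an initial state must be known to predict its fate. When their boundary is fractal, a large gain in precision buys little predictability [1]. This property is hard to certify by simulation. The measured dimension can depend on the scale [2], and apparent fractality can fade under magnification [3].

Rings of identical phase oscillators are a standard setting for these questions. Without a phase shift, the volumes and shapes of their basins have been studied in detail [4–6], and rigorously for monotone coupling functions [7]. With phase shifts, basin volumes have been estimated [8,9]. Yan, Ozawa, Kori and Sato [10] found numerically that the boundary dimension on two-dimensional slices grows toward $2$ as $\alpha\to\frac\pi2$. They conjectured that a chaotic saddle produces the fractal boundaries, and that the basins become riddled-like in the limit. We know of no earlier proof of any of these statements.

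In this work, we prove the existence of the chaotic saddle and the fractality of the boundary for rings whose size is divisible by four. We also prove two topological forms of the riddling conjecture, one on symmetric slices and one in the full phase space.

We consider the ring
$$\dot\theta_j=\sin(\theta_{j-1}-\theta_j+\alpha)+\sin(\theta_{j+1}-\theta_j+\alpha),\qquad 0\le\alpha<\tfrac\pi2 .$$
The differences $\psi_j=\theta_{j+1}-\theta_j$ lie in the $(N-1)$-torus $X=\{\sum_j\psi_j=0 \bmod 2\pi\}$ and satisfy
$$\dot\psi_j=\cos\alpha\,(\sin\psi_{j+1}-2\sin\psi_j+\sin\psi_{j-1})+\sin\alpha\,(\cos\psi_{j+1}-\cos\psi_{j-1}).\tag{1}$$
The $q$-twisted state $\psi_j=\Delta_q:=2\pi q/N$ is asymptotically stable for $|q|<N/4$ [8,10]. We denote its basin, an open set, by $\mathcal B_q$. At $\alpha=\frac\pi2$, Eq. (1) is Hamiltonian with $H=\sum_j\sin\psi_j$ [11]. Our small parameter is $\varepsilon=\cot\alpha$. The letters $c,C$ denote positive constants independent of $\varepsilon$.

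*2. Fractal basin boundaries.—* Riddling cannot occur everywhere, even in the limit.

**Proposition.** *For $0<|q|<N/4$, the basin $\mathcal B_q$ contains a neighborhood of the twisted state that is independent of $\alpha$.*

*Proof.* Equation (1) gives
$$\dot H=\cos\alpha\sum_j\sin(\psi_j+\psi_{j+1})\,[1-\cos(\psi_{j+1}-\psi_j)] .$$
For $q>0$, concavity shows that $H$ has a strict local maximum on $X$ at the twisted state, and $\dot H>0$ at all other nearby points. A small component of a superlevel set of $H$ therefore lies in $\mathcal B_q$. For $q<0$, use $-H$. ∎

Now let $N=4M$, $1\le q<M$ and $q'=q-M$. These pairs cover all stable twisted states except $q=0$. For the size $N=80$ simulated in Ref. [10], there are nineteen pairs. Both states of a pair lie in the invariant three-torus
$$P_q=\{\psi_{j+4}=\psi_j,\quad \psi_1+\psi_2+\psi_3+\psi_4=4\Delta_q \bmod 2\pi\}.$$
Their common boundary in this torus is the compact invariant set
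$$\Gamma=\overline{\mathcal B_q\cap P_q}\cap\overline{\mathcal B_{q'}\cap P_q}\subset\partial\mathcal B_q\cap\partial\mathcal B_{q'} .$$
A *slice* is a two-torus $\{\psi_3=\text{const}\}\subset P_q$. It is obtained by shifting $\theta_1$ and $\theta_2$, as in Ref. [10], and repeating these shifts every four sites.

**Theorem 1.** *There are a set $V\subset P_q$ with nonempty interior and an open interval $\Xi$, both independent of $\alpha$, such that the following hold for all sufficiently small $\varepsilon>0$, with $\beta=c\,\varepsilon\ln(1/\varepsilon)$.*

1. *The Hausdorff dimension of $\Gamma$ is at least $2+\beta$. On every slice with $\psi_3\in\Xi$, it is at least $1+\beta$.*
2. *Every point of $V$ is within $C\varepsilon$ of $\Gamma$. The same holds within each of these slices, on a disc independent of $\alpha$.*
3. *Neither $\partial\mathcal B_q$ nor $\partial\mathcal B_{q'}$ is a $C^1$ hypersurface of the full phase space $X$.*

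Part 1 shows that the fractality persists to arbitrarily small scales. Part 2 shows that, in the limit, every ball in $V$ contains open pieces of both basins. It also shows that covering the boundary on a slice takes at least $c\delta^{-2}$ boxes of side $\delta$, for all $C\varepsilon\le\delta\le1$. Thus the exponent $2$ holds over a range of scales that becomes unbounded as $\alpha\to\frac\pi2$.

For the full phase space, define
$$\mathcal K_\alpha=X\setminus\bigcup_{|q|<N/4}\mathcal B_q .$$
This set contains all the boundaries $\partial\mathcal B_q$. It equals their union whenever the stable twisted states attract a dense set of initial conditions.

**Theorem 2.** *Let $N\ge5$ and $N\not\equiv2\pmod4$. There is a compact set $\Omega\subset X$ of positive volume, independent of $\alpha$, such that*
$$\max_{z\in\Omega}\operatorname{dist}(z,\mathcal K_\alpha)\to0\qquad\text{as }\alpha\to\tfrac\pi2 .$$
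*Consequently, the number $\mathcal N_\delta$ of $\delta$-boxes needed to cover $\mathcal K_\alpha$ satisfies*
$$\lim_{\delta\to0}\ \liminf_{\alpha\to\pi/2}\ \frac{\ln\mathcal N_\delta}{\ln(1/\delta)}=N-1 .$$

This order of limits corresponds to a simulation that fixes the resolution and increases $\alpha$. The proof rests on an obstruction: a basin cannot contain a path that joins a configuration to its shifted copy while staying near a twisted state that is not stable. Hamiltonian orbits on KAM tori nearly do this, so no small ball around their points can lie in one basin (see End Matter).

*3. Transient time.—* The winding number is $\frac1{2\pi}\sum_j\psi_j$, with each $\psi_j\in[-\pi,\pi)$. Its stabilization time $t_s$ is the time after which it stays constant [6,10].

**Theorem 3.** *In the setting of Theorem 1, $\Gamma$ contains a compact invariant set $\Lambda$ with topological entropy at least $c\,\varepsilon\ln(1/\varepsilon)$. Along every orbit in $\Lambda$, the winding number takes both values $q$ and $q'$ in every time interval of length $C/\varepsilon$. Moreover, $t_s$ is unbounded on both $\mathcal B_q$ and $\mathcal B_{q'}$.*

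The set $\Lambda$ is nonattracting because it lies in a basin boundary. It is thus a chaotic saddle of the kind conjectured in Ref. [10].

The mechanism is as follows. In $P_q$, the ring behaves like a pendulum whose gravity changes slowly. An orbit stays near the unstable position while gravity decreases. It is released just before gravity vanishes, rotates, and approaches an unstable position again after gravity has reversed. The number of rotations can be chosen in $c/\varepsilon$ ways at each passage, and successive passages repeat forever. Orbits that are never released fall into one of the two twisted states.

Our proof follows the stretching of paths. This technique comes from the theory of topological horseshoes [12] and has precedents for slowly varying Hamiltonian systems [13].

*4. Outlook.—* For $\alpha$ near $\frac\pi2$, we have established (1) a chaotic saddle on the boundary between twisted states, (2) fractality of that boundary on an open family of symmetric slices, (3) density of both basins in a fixed region of $P_q$ in the limit, and (4) full finite-resolution dimension of $\mathcal K_\alpha$ in the ambient space.

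Several parts of the numerical picture remain unproved. We do not show that the exact dimension tends to the ambient one, since our bound $\beta$ vanishes with $\varepsilon$. Theorem 1 concerns period-four slices, gives no explicit threshold in $\alpha$, and does not estimate the relative volumes of the two basins. Theorem 2 does not determine which basins meet $\Omega$, nor exclude that $\mathcal K_\alpha$ has interior there. The growth of the mean of $t_s$ with $N$ is also open.

## End Matter

### A. One passage of the pendulum

Put $\varphi=2\Delta_q\in(0,\pi)$. Parametrize $P_q$ by $(u,v,y)\in\mathbb R^3$ through
$$(\psi_1,\psi_2,\psi_3,\psi_4)=(x+u,\ y+v,\ x-u,\ y-v),\qquad x=\varphi-y .$$
Write $A=\sin x$, $B=\sin y$ and $W=A\cos u-B\cos v$. After rescaling time by $2\sin\alpha$, Eq. (1) becomes
$$\dot u=-B\sin v-\varepsilon\cos x\sin u,\qquad \dot v=A\sin u-\varepsilon\cos y\sin v,\qquad \dot y=\varepsilon W.\tag{2}$$
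The lines $u,v\in\pi\mathbb Z$ are invariant, and $(u,v)\mapsto(-u,-v)$ is a symmetry.

For odd $m$, the change of chart
$$(u,v,y)\mapsto(m\pi-v,\ -u,\ y-\varphi)\tag{3}$$
turns Eq. (2) into the same system with $\pi-\varphi$ in place of $\varphi$. Two successive changes give a translation that represents the identity on $P_q$. In successive charts, the point $(0,0,\varphi/2)$ represents the twisted states $q$ and $q'$ alternately. We call it the *sink* of the chart. All constants are chosen to work for both values of $\varphi$.

Define the energies
$$F=A(1-\cos u)+B(1-\cos v),\qquad G=F-2B=A(1-\cos u)-B(1+\cos v).$$
Differentiation gives
$$\dot F=\varepsilon[-\lambda F+\mu_-(1-\cos v)],\qquad \dot G=-\varepsilon[\lambda G+\mu_+(1+\cos v)],\tag{4}$$
where
$$\lambda=\cos x\,(1+\cos u+W/A),\qquad \mu_\pm=\lambda B+\cos y\,[W\pm B(1\mp\cos v)].$$

Let $R=\{|y|\le2\kappa,\ |u|\le1\}$, with $4\kappa<\min(\varphi,\pi-\varphi)$. For small $\kappa$, the functions $A,W,\mu_\pm$ have a positive lower bound on $R$ that depends only on $\varphi$. An orbit crosses $R$ in time at most $C\kappa/\varepsilon$. Fix $\kappa$ so small that the integrating factor $E=\exp(\varepsilon\int\lambda\,dt)$ stays in $[\frac12,2]$, and that $G\le\kappa$ implies $|u|\le\frac14$ in $R$. Then, in $R$,
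$$\frac{d(EF)}{dt}\ge c\varepsilon(1-\cos v),\qquad \frac{d(EG)}{dt}\le-c\varepsilon(1+\cos v).\tag{5}$$
From now on, $\varepsilon$ is sufficiently small.

**Lemma 1.** *Suppose an orbit stays in $R\cap\{y\le0\}$ for a time $\tau\ge1$, and initially $F\ge-\varepsilon^2$ and $\operatorname{dist}(v,2\pi\mathbb Z)\ge\frac12$. After time $\frac18$, we have $F>0$ and $u\neq0$, and $v$ moves monotonically in the direction of $u$. At the end, $v$ has moved by at least $c\varepsilon\tau^2-2$, and $F\ge c\varepsilon^2\tau^2$.*

*The same estimates hold backward in time in $R\cap\{y\ge0\}$, with $G$ and $\pi+2\pi\mathbb Z$ in place of $F$ and $2\pi\mathbb Z$. The constant $c$ depends only on $\varphi$.*

*Proof.* Since $|\dot v|\le2$, we have $1-\cos v\ge c$ until time $\frac18$. By Eq. (5), $F\ge c\varepsilon$ from then on. Because $B\le0$, we have $A(1-\cos u)\ge F$, and hence $A|\sin u|\ge c\sqrt F\gg\varepsilon$. Thus $\dot v$ has the sign of $u$, and $|\dot v|\ge c\sqrt F$.

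Let $Y=1+|v(t)-v(\frac18)|$. Since $1-\cos v\ge\frac12|\frac{d}{dt}(v-\sin v)|$, Eq. (5) gives $F\ge c\varepsilon Y$. Therefore $\dot Y\ge c\sqrt{\varepsilon Y}$, so that $Y\ge c\varepsilon\tau^2$. The backward case is identical, using $A(1-\cos u)\ge G$ and $v+\sin v$. ∎

Going from $y=\kappa/2$ to $y=\kappa$ takes time at least $\kappa/(4\varepsilon)$. Lemma 1 therefore provides $\gamma_0>0$ with the following property. If an orbit in $R$ has $G\ge0$ and $\operatorname{dist}(v,\pi+2\pi\mathbb Z)\ge\frac12$ at $y=\kappa$, then it had $G\ge\gamma_0$ at $y=\kappa/2$. Fix $\eta>0$ with $6\eta<\min(\kappa,\gamma_0)$, and set
$$U=\{|y|\le\eta,\ |u|\le1,\ G\le3\eta\}.$$

**Lemma 2.** *Every orbit starting in $U$ satisfies $|u|\le\frac14$ until $y=2\kappa$. At $y=\kappa$, it has $G<0$ if $\operatorname{dist}(v,\pi+2\pi\mathbb Z)\ge\frac12$.*

*Proof.* While the orbit is in $R$, Eq. (5) gives $G\le6\eta<\kappa$. Hence $|u|\le\frac14$, and the orbit can leave $R$ only at $y=2\kappa$. The second claim follows from $6\eta<\gamma_0$. ∎

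For odd $m$, a *crossing with label $m$* is a path in the plane $y=\kappa$ that consists of points of orbits from $U$, lies in $|v-m\pi|\le\frac12$, and joins the two sides $v=m\pi\pm\frac12$. By Lemma 2, its endpoints have $G<0$.

**Lemma 3.** *Take a crossing with label $m$ and pass to the chart (3). The crossing contains*

*(a) a point attracted to the sink of the new chart;*

*(b) $n\ge c/\varepsilon$ disjoint subpaths that the flow carries to crossings in the new chart with labels $1,3,\dots,2n-1$.*

*The number $n$ is the same for all crossings. The orbits in (b) satisfy $W\ge c$ along the way, and pass within $e^{-c/\varepsilon}$ of $(0,0,\frac{\varphi-\pi}2)$.*

*Proof.* We work in the new chart unless stated otherwise. Put $\sigma=|u|+|v|$ and $\mathcal D=\{\sigma\le1\}$. The crossing lies in the plane $y=y_0:=\varphi-\pi+\kappa$ and has $\sigma\le\frac34$.

For $y_0\le y<0$, we have $A\ge c$ and $B<0$. In $\mathcal D$, this gives $W\ge c$, and Eq. (4) gives $|\dot F|\le C\varepsilon\sigma^2$. The open quadrants $\{u,v>0\}$ and $\{u,v<0\}$ are forward invariant within $\mathcal D$, and orbits on the punctured axes enter them immediately. Equation (2) gives
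$$\dot\sigma=\begin{cases}(A-\varepsilon\cos x)|\sin u|+(|B|-\varepsilon\cos y)|\sin v|,&uv\ge0,\\ -(A+\varepsilon\cos x)|\sin u|-(|B|+\varepsilon\cos y)|\sin v|,&uv<0.\end{cases}\tag{6}$$
For $y\le-\eta$, we also have $|B|\ge c$, so $\sigma$ grows exponentially in the first case and decays exponentially in the second. In this range, orbits leave $\mathcal D$ only through the closed edges $L_\pm=\{u+v=\pm1\}\cap\mathcal D$, and do so transversally. An orbit that stays in $\mathcal D$ during $[t_0,t_1]$ obeys
$$\sigma(t)\le e^{-c(t-t_0)}+e^{-c(t_1-t)}.\tag{7}$$

*Step 1: the endpoints leave through opposite edges.* Consider an endpoint in the old chart. By Eq. (5), $G$ stays negative until the old $y$ reaches $2\kappa$, and $G\le-c\varepsilon$ after time $\frac18$. But $G\ge-B(1+\cos v)$ in the old chart. The new coordinate $u$ therefore keeps its sign, and $|u|\ge c\sqrt\varepsilon$ after time $\frac18$. By Eq. (7), the orbit cannot remain in $\mathcal D$ for this whole period. It leaves through the edge with the sign of $u$. The two endpoints start at $u=\pm\frac12$, which proves the claim.

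*Step 2: proof of (a).* Consider the parameters of the path whose orbits enter the positive, respectively negative, open quadrant before leaving $\mathcal D$ and before $y=0$. These sets are open, disjoint and nonempty. By connectedness, some orbit enters neither quadrant.

Along this orbit, $\sigma\le e^{-c/\varepsilon}$ at $y=-\eta$. Equation (6) gives $\dot\sigma\le C\varepsilon\sigma$ up to $y=0$, so $\sigma$ is still exponentially small there. The crude bound $\dot\sigma\le C\sigma$ preserves exponential smallness up to $y=y_1$, if the constant $y_1>0$ is small enough.

Choose $y_2\in(y_1,\varphi/2)$ so that $(0,0,y_2)$ is interior to the neighborhood of the sink given by the Proposition. For $y_1\le y\le y_2$, we have $A,B,A-B\ge c$. Hence $F$ is comparable to $\sigma^2$, $|\dot F|\le C\varepsilon F$, and $\dot y\ge c\varepsilon$. Thus $\sigma$ grows by a bounded factor, and the orbit enters that neighborhood.

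*Step 3: proof of (b).* The parameters whose orbits first leave $\mathcal D$ through $L_+$, respectively $L_-$, at some $y<-\eta$ form disjoint nonempty open sets. There is a closed interval disjoint from both sets, with one endpoint in the closure of each. All its orbits stay in $\mathcal D$ up to $y=-\eta$. By transversality, its two end orbits lie on $L_+$ and $L_-$ at $y=-\eta$.

By Eq. (7), these orbits have $\sigma\le e^{-c/\varepsilon}$ at $y=\frac{\varphi-\pi}2$ and at $y=-\kappa$. Integrating $|\dot F|\le C\varepsilon\sigma^2$ from $y=-\kappa$ gives $|F|\le C\varepsilon$ at $y=-\eta$. Equation (5) also gives $F\ge-\varepsilon^2$ there. In particular $G=F+2|B|\le3\eta$, so the image of the subpath lies in $U$.

The endpoint on $L_+$ has $v\ge\frac12$. Otherwise $u>\frac12>v\ge0$, which would give $F\ge(A-|B|)(1-\cos\frac12)\ge c$. During the next $\frac18$ of a time unit, $0<v<\pi$, so $\dot u>0$ whenever $u=0$. Thus $u>0$ at the end of that interval. Lemma 1, with $\tau\ge\eta/(2\varepsilon)$, now gives $v\ge c/\varepsilon$, $u>0$ and $G=F>0$ at $y=0$.

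For $y\ge0$, the coordinate $u$ stays positive while $G>0$. During that time, $v$ cannot cross a multiple of $\pi$ downward. Once $G\le0$, it stays so by Eq. (5). Then $v$ cannot reach an odd multiple of $\pi$, since this would force $u=0$ and put the orbit on an invariant line. Hence $v\ge c/\varepsilon-3\pi$ at $y=\kappa$.

By symmetry, the other endpoint has $v\le-c/\varepsilon+3\pi$. The image path therefore contains crossings with all the stated labels. ∎

### B. Proofs of Theorems 1 and 3

Take any closed loop in $U$ along which $v$ advances by $2\pi$, and traverse it twice. The endpoints of its image in the plane $y=\kappa$ differ by $4\pi$ in $v$, so the image contains a crossing.

Iterating Lemma 3 gives nested closed parameter intervals $I_w$, indexed by finite words $w$ in $n$ labels. Intervals with distinct words of equal length are disjoint. The sinks alternate, so Lemma 3(a) shows that each $I_w$ meets both basins.

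Each infinite word determines a nonempty intersection of nested intervals. These intersections are disjoint, so all but countably many are single points. Each such point is a limit of both basins along the loop, and hence belongs to $\Gamma$.

*Dimension.* Take a loop on which $u$ and $y$ are constant, parametrized by $v$. Along the orbits just constructed, $W\ge c$, so we may use $y$ as time. Replacing $W$ by $\max(W,c)$ gives an equation for $(u,v)$ with global Lipschitz constant $C/\varepsilon$. The changes of chart are isometries, and $y$ advances by less than $\pi$ between crossings.

If two words first differ at letter $k$, their orbits use the same charts up to the corresponding crossings, where they are at least $2\pi-1$ apart. By Gronwall's inequality, their initial points are at least $e^{-Ck/\varepsilon}$ apart.

Give two such words the distance $n^{-k}$. The space of words then has positive one-dimensional Hausdorff measure. The map from points to words is Hölder with exponent $\varepsilon\ln n/C$, which is at least $\beta=c\,\varepsilon\ln(1/\varepsilon)$. Thus $\Gamma$ has positive $\mathcal H^\beta$ measure on every such circle.

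Define
$$V=\{|y|\le\eta_1,\ \tfrac12\sqrt\eta\le u\le\sqrt\eta\},\qquad \Xi=(\varphi-0.9\sqrt\eta,\ \varphi-0.6\sqrt\eta).$$
Choose $\eta_1<\min(\eta,0.1\sqrt\eta)$ so small that $F>0$ and $0<G<3\eta$ on $V$. Then $V\subset U$ is a two-parameter family of the above circles. Since $\psi_3=\varphi-y-u$, each slice with $\psi_3\in\Xi$ contains a one-parameter family of them.

For a Lipschitz map $f$ into $\mathbb R^d$ and a set $S$, one has [14, Theorem 7.7]
$$\int^*\mathcal H^{\beta}(S\cap f^{-1}(a))\,da\le C\,\mathcal H^{\beta+d}(S).$$
The cases $d=2$ and $d=1$ prove part 1 of Theorem 1.

*Density.* Let $\Phi^\varepsilon_t$ be the flow of Eq. (2). At $\varepsilon=0$, the quantities $y,F,G$ are conserved. For $z\in V$, positivity of $F$ and $G$ prevents $u$ from vanishing. The orbit of $z$ is therefore a closed loop in $U$ along which $v$ advances by $2\pi$, with period bounded uniformly on $V$.

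This loop contains a point $z'=\Phi^0_t(z)$ of $\Gamma$. By invariance, $\Phi^\varepsilon_{-t}(z')\in\Gamma$, and by Gronwall's inequality this point is within $C\varepsilon$ of $z$.

On a slice, choose a closed disc inside $V$ on which $B\sin v\ne0$. Since $\dot\psi_3=B\sin v+O(\varepsilon)$, the flow is transverse to the slice there. Flowing the nearby point of $\Gamma$ for a time $O(\varepsilon)$ puts it on the slice. This proves part 2.

*Nonsmoothness.* By compactness and part 1, there is $z\in\Gamma$ such that $\Gamma$ has dimension greater than $2$ in every neighborhood of $z$. Suppose $\partial\mathcal B_q$ is a $C^1$ hypersurface near $z$. Exactly one of its sides belongs to $\mathcal B_q$, because both basins accumulate at $z$.

The shift by four sites fixes $z$ and preserves $\mathcal B_q$. It therefore fixes the inward unit normal, which must then be tangent to $P_q$. Hence $\partial\mathcal B_q\cap P_q$ is locally a $C^1$ surface, a contradiction. The same argument applies to $q'$, proving part 3.

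*Chaotic saddle.* Take the points of $\Gamma$ constructed from one loop, at the moment they reach the first crossing. Let $\Lambda_+\subset\Gamma$ be the closure of their forward orbits, and let $\Lambda=\bigcap_{t\ge0}\Phi^\varepsilon_t(\Lambda_+)$.

Suppose two of these orbits stay within $\rho\varepsilon$ of each other, where $\rho$ is a small constant. Their lifts do so too. They reach each plane $y=\kappa$ within time $C\rho$ of each other, and hence with the same label. Distinct words of length $k$ therefore give $n^k$ orbits that are $\rho\varepsilon$-separated within time $Ck/\varepsilon$.

The entropy of $\Lambda_+$ is thus at least $c\,\varepsilon\ln n$. Entropy is carried by the nonwandering set, which lies in $\Lambda$, so the same bound holds for $\Lambda$.

In successive charts, the point $(0,0,\frac{\varphi-\pi}2)$ represents the period-two configurations
$$\left(\tfrac{\varphi+\pi}2,\ \tfrac{\varphi-\pi}2\right)\qquad\text{and}\qquad\left(\tfrac\varphi2,\ \tfrac\varphi2-\pi\right),$$
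written with the original $\varphi$. Their winding numbers are $q$ and $q'$. By Lemma 3, every constructed orbit visits small closed neighborhoods of both in each time interval of length $C/\varepsilon$. This property passes to $\Lambda$. Finally, points of either basin in $I_w$ undergo arbitrarily many alternations as the length of $w$ grows, so $t_s$ is unbounded. This proves Theorem 3. ∎

### C. Proof of Theorem 2

For odd $N$, let $p=(N-1)/2$ and let $g$ be the cyclic shift by one site. For $N$ divisible by four, let $p=N/4$ and let $g$ be the shift by two sites. The affine space
$$\tilde X=\Big\{\psi\in\mathbb R^N:\sum_j\psi_j=2\pi p\Big\}$$
covers $X$, and $g$ acts on it and commutes with the lifted flow.

**Lemma 4.** *No path in $\tilde X$ from a point $z$ to $gz$ projects into a basin $\mathcal B_q$ with $|q|<N/4$.*

*Proof.* The basins of the different lifts of the twisted state are open and disjoint. Such a path would lie in one of them, so $z$ and $gz$ would converge to the same lift. That lift would be fixed by $g$.

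For odd $N$, it would be constant, giving $\Delta_q=\Delta_p \bmod 2\pi$. For $4\mid N$, it would have period two, giving $2\Delta_q=\pi \bmod 2\pi$. Both contradict $\cos\Delta_q>0$. ∎

**Lemma 5.** *At $\alpha=\frac\pi2$, the points $z\in\tilde X$ whose orbit closure contains $gz$ form a set of positive volume.*

*Proof.* We use translation symmetry to remove low-order resonances, as Rink did for the Fermi–Pasta–Ulam chain [15]. Write $\psi_j=\Delta_p+\sum_kz_ke^{ikj}$, where $k\in\frac{2\pi}N\mathbb Z$ modulo $2\pi$, $z_0=0$ and $z_{-k}=\bar z_k$. For even $N$, the coefficient $z_\pi$ is conserved, and we first set it to zero.

The modes $0<k<\pi$ form a Hamiltonian system with a constant symplectic form. Put $b=\cot\Delta_p$ and $\omega_k=2\sin k$. After rescaling time by $\sin\Delta_p$,
$$\dot z_k=-i\omega_k\Big[z_k+\frac b2\sum_{l+m=k}z_lz_m-\frac16\sum_{l+m+r=k}z_lz_mz_r+\cdots\Big].$$
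The identities
$$\omega_l+\omega_m-\omega_{l+m}=8\sin\tfrac l2\sin\tfrac m2\sin\tfrac{l+m}2,$$
$$\omega_l+\omega_m+\omega_r-\omega_{l+m+r}=8\sin\tfrac{l+m}2\sin\tfrac{m+r}2\sin\tfrac{l+r}2$$
show that no quadratic term is resonant, and that the only resonant cubic terms are $z_k|z_l|^2$. An analytic symplectic transformation commuting with the shift therefore puts $H$ in Birkhoff normal form to order four. For $k\neq0$, it begins with
$$z_k=w_k+\sum_{l+m=k}h_{lm}w_lw_m+\cdots,\qquad h_{lm}=\frac b2\,\frac{\omega_{l+m}}{\omega_l+\omega_m-\omega_{l+m}}=\frac b4\Big(\cot\frac l2\cot\frac m2-1\Big).$$
Collecting the resonant cubic terms gives the frequencies $\omega_k(1+\sum_lQ_{kl}|w_l|^2)$, where $k,l\in(0,\pi)$ and
$$Q_{kl}=2b(h_{kl}+h_{k,-l})-1=-(1+b^2)\quad(l\ne k),\qquad Q_{kk}=bh_{kk}-\tfrac12 .$$
Set $d_k=Q_{kk}+1+b^2=\frac{b^2}4(\cot^2\frac k2+3)+\frac12>0$. Then
$$\det Q=\Big(\prod_kd_k\Big)\Big(1-(1+b^2)\sum_k\frac1{d_k}\Big).$$
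There is a mode with $\frac\pi2\le k<\pi$, and for it $d_k<1+b^2$. Hence $\det Q<0$, so the normal form is nondegenerate.

In action-angle variables, $g$ is a translation of the angles of finite order. Pass to the quotient by this translation, in which the angles again form a torus. Write the actions as $\rho^2J$, with $J$ in a fixed ball in the positive orthant. After rescaling time, the Hamiltonian becomes
$$\nu\cdot J+h_2(J)+O(\rho)$$
on a fixed complex neighborhood. Here $h_2$ is a fixed nondegenerate quadratic form, and $\nu$ is a constant vector depending on $\rho$. For even $N$, the same estimate holds on every leaf with $|z_\pi|<\rho^5$.

We apply the classical KAM theorem [16, Theorems A and B]. For an analytic perturbation smaller than $c\gamma^2$, the tori whose frequencies are Diophantine with constant $\gamma$ persist, slightly deformed and with the same linear flow. They fill the domain up to measure $O(\gamma)$. These estimates are uniform in $\nu$: the frequency is a free parameter in the theorem, and the excluded frequencies have measure $O(\gamma)$ in a ball of fixed radius wherever it is centered.

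For small $\rho$, the tori therefore have positive volume. For even $N$, we also integrate over $z_\pi$. Each torus is a small deformation of a full angle torus. Its preimage before taking the quotient is thus a single $g$-invariant torus, carrying a nonresonant linear flow. Every orbit on it is dense, which proves the lemma. ∎

Take $z$ as in Lemma 5 and $\delta>0$. Some point of its Hamiltonian orbit lies within $\delta/2$ of $gz$. By continuous dependence, for $\alpha$ close to $\frac\pi2$ the orbit of $z$ also enters the $\delta$-ball around $gz$.

Suppose the $\delta$-ball around $z$ projected into one basin. By symmetry, so would the ball around $gz$. The orbit segment, followed by a straight segment in that ball, would contradict Lemma 4. The ball is connected and the basins are disjoint open sets, so its projection must meet $\mathcal K_\alpha$.

Let $\Omega$ be the closure in $X$ of the projection of the set in Lemma 5. Applying the argument to a finite $\delta$-net of such points shows that every point of $\Omega$ is within $2\delta$ of $\mathcal K_\alpha$ for $\alpha$ close to $\frac\pi2$. Consequently $\mathcal N_\delta\ge c\operatorname{vol}(\Omega)\,\delta^{-(N-1)}$. The upper bound $\mathcal N_\delta\le C\delta^{-(N-1)}$ holds for any subset of $X$. This proves Theorem 2. ∎
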